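\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{ques}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Full collections of line bundles]{Full exceptional collections of line bundles on products of projective spaces}
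\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a combinatorial criterion for an exceptional collection on a product $Y\times\PP^\ell$ to be full. We then describe the coarse structure of all exceptional collections of line bundles of the expected length on a product of three projective spaces of arbitrary dimensions. It follows that such a collection is full unless it contains a configuration that we call a near drop. This is a partial answer to the fullness question for these varieties: the general case with near drops is not settled.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective complex variety. A sequence $F_1,\dots,F_N$ in $\Db(X)$ is an \emph{exceptional collection} if $\Ext^*(F_i,F_i)=\mathbb C$ for all $i$ and
\[
\Ext^*(F_j,F_i)=0\quad\text{for all } i<j.
\]
It is \emph{full} if it generates $\Db(X)$, and it has the \emph{expected length} if $N$ is the rank of $K_0(X)$. Fullness is usually much harder to check than length, which explains the interest in the following statement of Kuznetsov \cite[Conj.~1.10]{Ku}.

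\begin{conj}
If $\Db(X)$ has a full exceptional collection, then every exceptional collection of the expected length in $\Db(X)$ is full.
\end{conj}

Krah \cite{Kr} disproved this with a collection of line bundles on the blow-up of $\PP^2$ in ten general points. For collections of line bundles the statement does hold on del Pezzo surfaces \cite{EL}, on smooth projective toric varieties of Picard rank two \cite{AW}, and on point--hyperplane incidence varieties \cite{AHW}, \cite{Ya}. Altmann and Altmann \cite{AA} proved it for $(\PP^1)^3$ with the help of a computer. The present paper concerns the following case.

\begin{ques}
Let $X=\PP^{\ell_1}\times\dots\times\PP^{\ell_n}$. Is every exceptional collection of line bundles of the expected length on $X$ full?
\end{ques}

Write $F_i=\OO(a_{i1},\dots,a_{in})$. For $i<j$, say that the coordinate $k$ \emph{separates} $F_i$ and $F_j$ if
\[
1\le a_{jk}-a_{ik}\le \ell_k .
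\]
By the K\"unneth formula, the sequence is exceptional exactly when every pair is separated by some coordinate. The \emph{$k$-blocks} are the classes of the equivalence relation generated by the pairs that $k$ separates.

A \emph{$k$-drop} is a pair $i<j$ with $a_{ik}-a_{jk}>\ell_k$. It is \emph{near} if $F_i$ and $F_j$ lie in the same $k$-block, and \emph{far} otherwise. Drops can be arbitrarily large, and they can occur in all coordinates at once; see Example~\ref{pinwheel}.

\begin{thmA}
Let $\ell_1,\ell_2,\ell_3\ge1$. An exceptional collection of line bundles of the expected length on $\PP^{\ell_1}\times\PP^{\ell_2}\times\PP^{\ell_3}$ is full if all of its drops are far.
\end{thmA}

This falls short of a complete answer to the Question, even for three factors. We have neither removed the hypothesis on drops nor found a counterexample.

Theorem~A rests on a criterion that allows any number of factors. Let $Y$ be a smooth projective variety, and write $E(a)=E\boxtimes\OO(a)$ on $Y\times\PP^\ell$. Consider an exceptional collection
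\[
\cF=\bigl(E_1(a_1),\dots,E_N(a_N)\bigr).
\]
We call $a_i$ the \emph{degree} of the $i$-th member, and we use the following terms.
\begin{itemize}
\item The \emph{layers} of $\cF$ are the $\ell+1$ subsequences obtained by fixing the degree modulo $\ell+1$. The objects $E_i$ in a layer form an exceptional collection on $Y$, and the layer is \emph{full} if that collection is.
\item Members $i<j$ are \emph{linked} if $\Ext^*(E_j,E_i)\ne0$.
\item A \emph{complete fibre} is a set of $\ell+1$ members with isomorphic $E_i$.
\item A \emph{drop} is a pair $i<j$ with $a_i-a_j>\ell$.
\end{itemize}

\begin{thmB}
Suppose that the layers of $\cF$ are full. Delete members from $\cF$ in two stages.
\begin{enumerate}
\item Any number of times, choose a member that is linked to exactly one remaining member of each of the other layers, and delete these $\ell+1$ members.
\item Delete the complete fibres contained in what remains.
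\end{enumerate}
If no two of the surviving members form a drop, then $\cF$ is full.
\end{thmB}

For collections of line bundles of the expected length, the hypothesis on layers is automatic whenever $Y$ is one of the varieties listed above for which the fullness statement is known.

Part~\ref{criterion} proves Theorem~B. Part~\ref{three} is combinatorial. It shows that, for three factors, there is always a coordinate in which all blocks but one consist of complete fibres. Theorem~A is then immediate.

Some of the ingredients have close precedents. The translation into lattice points is the one used in \cite{AA} and \cite{AW}. Drops play the role of the non-orthogonal descents in \cite[\S3]{Ya}. Lin and Zhang \cite[Cor.~11.8]{LZ} split off complete fibres from collections on the product of a surface and a projective space. Lemma~\ref{labels} is a combinatorial form of the familiar description of cube tilings of three-space; compare \cite{JP}.

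\part{A criterion for fullness}\label{criterion}

\section{Rotations and subcollections}

We recall two standard operations; see \cite{BK}. The subcategory generated by an exceptional collection is admissible. In particular, a collection is full if and only if its right orthogonal is zero.

\begin{ntt}\label{rotation}
The \emph{rotation} of an exceptional collection $F_1,\dots,F_N$ on $X$ is
\[
F_2,\ \dots,\ F_N,\ F_1\otimes\omega_X^{-1}.
\]
It is exceptional by Serre duality. Tensoring with $\omega_X^{-1}$ carries the right orthogonal of $\langle F_2,\dots,F_N\rangle$ onto its left orthogonal. Hence a collection is full if and only if its rotation is full.
\end{ntt}

\begin{lem}\label{quotient}
Let $F_1,\dots,F_N$ be an exceptional collection on $X$, and let $T$ be a set of indices. Put $\cT=\langle F_t: t\in T\rangle$, and let $L\colon \Db(X)\to\cT^\perp$ be the left adjoint of the inclusion. Then the objects $LF_i$ with $i\notin T$ form an exceptional collection in $\cT^\perp$. If the original collection is full, they generate $\cT^\perp$.
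\end{lem}

\begin{proof}
For $i\notin T$, take the triangle $C\to F_i\to LF_i$ with $C\in\cT$. If $t\in T$ and $t>i$, then $\Ext^*(F_t,-)$ vanishes on $F_i$ and on $LF_i$, and hence on $C$. Therefore $C\in\langle F_t: t\in T,\ t<i\rangle$.

For $j\ge i$ this gives $\Ext^*(F_j,C)=0$, and so
\[
\Ext^*(LF_j,LF_i)=\Ext^*(F_j,LF_i)=\Ext^*(F_j,F_i).
\]
The last assertion holds because $L$ is essentially surjective and kills $\cT$.
\end{proof}

\section{Collections on $Y\times\PP^\ell$}

In this section $\cF=(E_i(a_i))$ is an exceptional collection on $X=Y\times\PP^\ell$ with full layers, and $d=\ell+1$.

\begin{ntt}\label{kunneth}
The K\"unneth formula reads
\begin{equation}\label{eq:kunneth}
\Ext^*\bigl(E'(b),E(a)\bigr)=\Ext^*(E',E)\otimes H^*\bigl(\PP^\ell,\OO(a-b)\bigr).
\end{equation}
The second factor vanishes precisely when $1\le b-a\le\ell$. Thus linked members $i<j$ satisfy $1\le a_j-a_i\le\ell$.

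The members of a complete fibre are pairwise linked, so their degrees are $d$ consecutive integers. In particular, a complete fibre has one member in each layer.

By Be{\u\i}linson's theorem \cite{Be}, any $d$ consecutive twists of $\OO$ generate $\Db(\PP^\ell)$. So a triangulated subcategory that contains $E(a)$ for $d$ consecutive values of $a$ contains $E(a)$ for all $a$.
\end{ntt}

We first treat the second stage of Theorem~B.

\begin{prop}\label{nodrop}
If every drop of $\cF$ involves a member of a complete fibre, then $\cF$ is full.
\end{prop}

\begin{proof}
Let $\cU\subset\Db(X)$ be the subcategory generated by $\cF$. Let $T$ be the union of the complete fibres, and put $\cG=\langle E_t:t\in T\rangle\subset\Db(Y)$. As $\cG$ is generated by part of a layer, it is admissible. Put $\cK=\cG^\perp$. For $i\notin T$, let $\bar E_i$ be the image of $E_i$ under the left adjoint of the inclusion $\cK\subset\Db(Y)$.

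By \S\ref{kunneth}, the subcategory $\cT=\langle E_t(a_t):t\in T\rangle$ contains $\cG(a)$ for every $a$. By \eqref{eq:kunneth}, we have $\bar E_i(a_i)\in\cT^\perp$. Hence $\bar E_i(a_i)$ is the projection of $E_i(a_i)$ to $\cT^\perp$, and in particular it lies in $\cU$. Applying Lemma~\ref{quotient} on $X$ and on $Y$, we find:
\begin{enumerate}
\item[(a)] the objects $\bar E_i(a_i)$, $i\notin T$, form an exceptional collection;
\item[(b)] for each $a$, the objects $\bar E_i$ with $i\notin T$ and $a_i\equiv a \pmod d$ form a full exceptional collection in $\cK$.
\end{enumerate}
From now on all indices lie outside $T$, so no two of them form a drop. For $a\in\Z$ put
\[
\cK_a=\langle \bar E_i : a_i\equiv a \ (\mathrm{mod}\ d),\ a_i\le a\rangle .
\]
Then $\cK_a=0$ for $a\ll0$, and $\cK_a=\cK$ for $a\gg0$.

We claim that $\cK_{a-1}\subset\cK_a$. Since there are no drops, the degrees within a layer are non-decreasing. So by (b), $\cK_a$ is the right orthogonal in $\cK$ of the objects $\bar E_j$ with $a_j\equiv a$ and $a_j\ge a+d$. Take such a $j$, and take $i$ with $a_i\le a-1$. Then $a_j-a_i>\ell$, which forces $i<j$, as otherwise the pair would be a drop. Now (a) and \eqref{eq:kunneth} give $\Ext^*(\bar E_j,\bar E_i)=0$. This proves the claim.

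Next we show by induction on $a$ that $\cK_a(a)\subset\cU$. This is clear for $a\ll0$. Suppose that it holds for all $b<a$. By the claim,
\[
\cK_{a-d}(b)\subset\cK_b(b)\subset\cU\qquad\text{for } b=a-d,\dots,a-1 .
\]
These are $d$ consecutive values of $b$, so $\cK_{a-d}(a)\subset\cU$. The category $\cK_a$ is generated by $\cK_{a-d}$ and the objects $\bar E_i$ with $a_i=a$, and the latter satisfy $\bar E_i(a)\in\cU$. This completes the induction.

For all large $a$, the category $\cU$ therefore contains both $\cK(a)$ and $\cG(a)$. Hence $\cU=\Db(X)$.
\end{proof}

The first stage of Theorem~B creates complete fibres by an exchange.

\begin{prop}[Exchange]\label{exchange}
Let $E(a)$ be a member of $\cF$ that is linked to exactly one member of each of the other layers. Form $\cF'$ by deleting those $\ell$ members and inserting $E(a+1),\dots,E(a+\ell)$ directly after $E(a)$. Then:
\begin{enumerate}
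\item $\cF'$ is an exceptional collection with full layers, and the complete fibre $E(a),\dots,E(a+\ell)$ is linked to none of its other members;
\item if $\cF'$ is full, then $\cF$ is full.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apart from $E(a)$ itself, the members that are kept are not linked to $E(a)$. So they are not linked to the inserted members either, and $\cF'$ is exceptional by \eqref{eq:kunneth}.

Viewed on $Y$, a layer of $\cF'$ arises from the corresponding layer of $\cF$ by replacing at most one object and possibly changing its position. Suppose that an object is replaced, and apply Lemma~\ref{quotient} to the objects common to the two layers. Their right orthogonal is generated by one exceptional object, so it is equivalent to $\Db(\mathrm{pt})$. The projection of $E$ to it is exceptional, and thus generates it. Hence the new layer is full.

(2) A rotation replaces the first member $E_1(a_1)$ by a last member $(E_1\otimes\omega_Y^{-1})(a_1+d)$. It preserves layers, and by Serre duality on $Y$ it preserves links. Rotate both $\cF$ and $\cF'$ until $E(a)$ comes first. The two collections are still related as in the statement, so by \S\ref{rotation} we may assume that $E(a)$ is first. By \S\ref{kunneth}, the deleted members then have the form
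\[
E^{(1)}(a+1),\ \dots,\ E^{(\ell)}(a+\ell),\qquad\text{with }\Ext^*(E^{(j)},E)\ne0 .
\]
Put $E^{(0)}=E$.

Let $Z$ be right orthogonal to $\cF$. Then $Z$ is right orthogonal to all members of $\cF'$ after the first $d$. Since $\cF'$ is full, we have $Z\in\langle E(a),\dots,E(a+\ell)\rangle$. The functor $E\boxtimes-$ is fully faithful, so $Z\cong E\boxtimes M$ for some $M\in\Db(\PP^\ell)$. For $0\le j\le\ell$ we obtain
\[
0=\Ext^*\bigl(E^{(j)}(a+j),Z\bigr)=\Ext^*(E^{(j)},E)\otimes\Ext^*\bigl(\OO(a+j),M\bigr).
\]
Thus $M$ is right orthogonal to $\OO(a),\dots,\OO(a+\ell)$. Hence $M=0$ and $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
For each deletion in the first stage, perform the corresponding exchange. By Proposition~\ref{exchange}(1), the complete fibres created along the way are not linked to the members not yet deleted. So the hypothesis of that proposition holds at every step.

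The final collection consists of complete fibres together with the members that survive both stages, the latter in their original order. It is full by Proposition~\ref{nodrop}. Repeated use of Proposition~\ref{exchange}(2) shows that $\cF$ is full.
\end{proof}

\part{Products of three projective spaces}\label{three}

Throughout this part, $X=\PP^{\ell_1}\times\PP^{\ell_2}\times\PP^{\ell_3}$ and $d_k=\ell_k+1$. We fix an exceptional collection of line bundles $F_i=\OO(a_{i1},a_{i2},a_{i3})$ of the expected length $N=d_1d_2d_3$.

\section{The structure of blocks}

\begin{ntt}\label{residues}
Put $R_k=\Z/d_k\Z$ and $R=R_1\times R_2\times R_3$. If $k$ separates two members, then their $k$-th degrees are distinct modulo $d_k$. So reduction of the degrees is an injection from the collection to $R$. By counting it is a bijection, and we use it to identify the two sets.

A \emph{$k$-fibre} is a subset of $R$ obtained by fixing the two coordinates other than $k$. Two members of a $k$-fibre can only be separated by $k$, so each $k$-block is a union of $k$-fibres. A $k$-fibre is a complete fibre for the factor $\PP^{\ell_k}$ exactly when the other two degrees are constant on it.

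Let $f_k(r)$ denote the $k$-block containing $r\in R$. We have just seen that:
\begin{enumerate}
\item[(i)] $f_k(r)$ does not depend on $r_k$;
\item[(ii)] for $r\ne s$ there is a $k$ with $r_k\ne s_k$ and $f_k(r)=f_k(s)$.
\end{enumerate}
\end{ntt}

\begin{lem}\label{labels}
Let $f_1,f_2,f_3$ be non-constant functions on $R$ satisfying \textup{(i)} and \textup{(ii)}. Then each $f_k$ has a value $m_k$ such that the three sets
\[
M_k=\{r\in R: f_k(r)\ne m_k\}
\]
are pairwise disjoint.
\end{lem}

\begin{proof}
For $k\ne l$, let $A_{kl}$ be the set of $c\in R_l$ such that $f_k$ is non-constant on the plane $r_l=c$.

On a plane $r_3=c$, the function $f_1$ depends only on $r_2$, and $f_2$ depends only on $r_1$. If both were non-constant there, we could find two points of the plane at which both $f_1$ and $f_2$ differ, contrary to (ii). By symmetry,
\begin{equation}\label{eq:disjoint}
A_{13}\cap A_{23}=\varnothing,\qquad A_{21}\cap A_{31}=\varnothing,\qquad A_{12}\cap A_{32}=\varnothing .
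\end{equation}

We claim that $A_{kl}\ne R_l$ for all $k\ne l$. Suppose not, say $A_{13}=R_3$. We apply \eqref{eq:disjoint} three times.
\begin{itemize}
\item First, $A_{23}=\varnothing$, so $f_2$ is a non-constant function of $r_3$ alone. Hence $A_{21}=R_1$.
\item Next, $A_{31}=\varnothing$, so $f_3$ is a non-constant function of $r_1$ alone. Hence $A_{32}=R_2$.
\item Finally, $A_{12}=\varnothing$, so $f_1$ is a non-constant function of $r_2$ alone.
\end{itemize}
The three functions now depend on three different coordinates. So there are $r,s$ with $f_k(r)\ne f_k(s)$ for all $k$. This contradicts (ii) and proves the claim.

The function $f_1$ is constant on each plane $r_2=b$ with $b\notin A_{12}$, and on each plane $r_3=c$ with $c\notin A_{13}$. By the claim, planes of both kinds exist. Each plane of one kind meets each plane of the other, so $f_1$ takes a single value $m_1$ on all of them. With this choice,
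\[
M_1\subset\{r: r_2\in A_{12},\ r_3\in A_{13}\}.
\]
Choose $m_2$ and $m_3$ in the same way. The lemma now follows from \eqref{eq:disjoint}.
\end{proof}

So far we have not used the order of the collection. It forces one of the three sets $M_k$ to consist of complete fibres.

\begin{prop}\label{structure}
There are a coordinate $k$ and a $k$-block $B$ such that every $k$-fibre outside $B$ is complete.
\end{prop}

\begin{proof}
If some $f_k$ is constant, take $B=R$. Otherwise let $M_1,M_2,M_3$ be as in Lemma~\ref{labels}, viewed as non-empty subsets of $\{1,\dots,N\}$. Renumber the factors so that $\max M_k-\min M_k$ is smallest for $k=1$. We show that every $1$-fibre in $M_1$ is complete; the block $B=R\smallsetminus M_1$ then has the required property.

Suppose that $i<i'$ lie in the same $1$-fibre of $M_1$ and that $a_{i3}\ne a_{i'3}$. Let $j\in M_2$. Since $j\notin M_1$, it lies in a different $1$-block from $i$ and $i'$. Since $i,i'\notin M_2$, it also lies in a different $2$-block from them. So $j$ is separated from both $i$ and $i'$ by the third coordinate.

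If $j>i'$, then $a_{j3}-a_{i3}$ and $a_{j3}-a_{i'3}$ both lie in $[1,\ell_3]$. They are congruent modulo $d_3$, so they are equal, contrary to our assumption. The case $j<i$ is excluded in the same way. Thus $i<j<i'$ for all $j\in M_2$, and so
\[
\max M_2-\min M_2<i'-i\le\max M_1-\min M_1 .
\]
This contradicts the choice of numbering.

Hence the third degree is constant on each $1$-fibre in $M_1$. The same argument, with $M_3$ in place of $M_2$, applies to the second degree.
\end{proof}

\section{Fullness for three factors}

\begin{proof}[Proof of Theorem A]
Take $k$ and $B$ as in Proposition~\ref{structure}, and write $X=Y\times\PP^{\ell_k}$. By \S\ref{residues}, each layer is an exceptional collection of $N/d_k$ line bundles on $Y$, and this is the expected length. Altmann and Witt \cite{AW} proved that on a smooth projective toric variety of Picard rank two, every exceptional collection of line bundles of the expected length is full. Hence the layers are full.

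By hypothesis, the two members of a $k$-drop lie in different $k$-blocks. So at least one of them lies outside $B$, and it therefore belongs to a complete fibre. Proposition~\ref{nodrop} shows that the collection is full.
\end{proof}

\begin{ex}\label{pinwheel}
For arbitrary integers $a,b,c$, consider the following eight degrees, read row by row:
\begin{gather*}
(c,0,b),\quad (0,1,b),\quad (0,a,b+1),\quad (1,0,b+1),\\
(1,1,0),\quad (1,1,1),\quad (2,a+1,b+1),\quad (c+1,2,b+2).
\end{gather*}
Each later vector exceeds each earlier one by exactly $1$ in some coordinate. So they define an exceptional collection of the expected length on $(\PP^1)^3$.

Suppose that $|a|,|b|,|c|$ are large. Then each coordinate has two blocks. The smaller blocks are $\{1,8\}$, $\{3,7\}$ and $\{5,6\}$, for $k=1,2,3$ respectively. There are drops in all three coordinates, and all of them are far. The $2$-fibre $\{3,7\}$ is not complete, so the coordinate in Proposition~\ref{structure} cannot be prescribed in advance.

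The example extends to arbitrary $\ell_1,\ell_2,\ell_3$. For each $k$, partition $\Z$ into consecutive non-empty intervals $I^k_t$, $t\in\Z$, with $|I^k_t|+|I^k_{t+1}|=d_k$. Replace each vector $(x,y,z)$ above by the points of $I^1_x\times I^2_y\times I^3_z$ in lexicographic order.

An element of $I^k_{t+1}$ exceeds an element of $I^k_t$ by a number in $[1,\ell_k]$, so the new sequence is exceptional. The eight vectors represent all classes modulo $2$, so it has length $d_1d_2d_3$. For large $|a|,|b|,|c|$, its blocks are obtained from the old ones by the same replacement. Within each old $k$-block, the $k$-th degree of a later member is never lower than that of an earlier one by more than $1$. Hence all drops are again far, and Theorem~A shows that the collection is full.
\end{ex}

\begin{rem}
Fullness is unchanged by rotations and by reorderings that keep the collection exceptional. So a negative answer to the Question for three factors would require a collection that has a near drop after every sequence of these operations. We do not know whether such a collection exists.
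\end{rem}

\end{document}
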